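\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\BSA}{BSA}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{On Sensitivity, Surface Area, and the Largest Boundaries of Polynomial Threshold Functions: A Geometric Approach}
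\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Boolean surface area (BSA)} of a Boolean function is the expected square root of its sensitivity. We determine how large it can be for a \emph{polynomial threshold function (PTF)} of any fixed degree $d$ in $n$ variables: the maximum is
\[
\Big(\frac{d}{\sqrt{\pi}}+o(1)\Big)\sqrt{\ln n}.
\]
The best previous upper bound, due to Chang, Slote, Tseng, Volberg, and Zhang, was a power of $\ln n$ whose exponent depends on $d$. The correct order was known only for $d=1$. \emph{From below}, we show that $d$ parallel hyperplanes attain the bound. \emph{From above}, we prove a stronger, dimension-free statement, in which the sensitivity is truncated at $m$ and $\ln m$ replaces $\ln n$.

\medskip
\noindent{\small\textit{Keywords:} Analysis of Boolean Functions, Polynomial Threshold Functions, Sensitivity, Talagrand Boundary, Gaussian Surface Area}
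\end{abstract}

\section{Introduction}

Many binary decisions are made by computing a score and comparing it with a threshold. Weighted voting rules and linear classifiers use a linear score. When small groups of inputs interact, the score becomes a polynomial of low degree. The resulting rules, the polynomial threshold functions, are basic objects in learning theory and circuit complexity.

Much of what we know about these rules comes from the fact that their \emph{boundaries} are small. For Gaussian inputs, the largest possible surface area of the boundary is known exactly. For binary inputs the picture has been much less complete, and two questions have remained open: \emph{How fast can the surface area of a low-degree threshold rule grow with the number of inputs? What does each additional degree contribute?}

We first describe the problem and our approach informally. Section~\ref{sec:background} relates them to earlier work.

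\subsection{Overview of the Surface-Area Problem}

The \emph{sensitivity} of a Boolean function at a point is the number of coordinates whose flip changes the value of the function. Its square root is the length of the discrete gradient. The average of that length over the cube is the \emph{Boolean surface area}.

The majority function has bounded surface area, because a fraction of about $1/\sqrt n$ of the points have sensitivity about $n/2$ and the rest have none. A halfspace with weights $1/\sqrt i$ behaves differently. Each of the roughly $\ln n$ dyadic ranges of sensitivity contributes about $1/\sqrt{\ln n}$, for a total of order $\sqrt{\ln n}$. This example also shows where the difficulty lies. A single range can contribute a constant, so even optimal estimates for the separate ranges add up to $\ln n$. We have to show that the ranges compete with each other.

\subsection{Overview of Our Approach}

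After fixing a small set of influential variables, we can write the polynomial, up to a tiny error, as a function of boundedly many well-spread polynomials. The boundary then becomes an algebraic hypersurface in a space of bounded dimension. Away from a set of codimension two, this hypersurface consists locally of a few almost flat \emph{sheets}.

Next we fix most of the remaining variables at random. On the resulting subcube, each sheet behaves like a halfspace, and the ranges of sensitivity share the squared length of its weight vector. A count of the zeros of trigonometric polynomials bounds the total area of the sheets. Every case that escapes this description is again a threshold function of the same degree. These cases are rare enough to contribute only a vanishing fraction of the quantity we are bounding.

\subsection{Our Contributions}

For every fixed degree $d\ge1$, we provide
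\begin{enumerate}
\item the upper bound $(d/\sqrt\pi+o(1))\sqrt{\ln n}$ on the Boolean surface area of PTFs, which gives the optimal exponent of the logarithm;
\item a matching lower bound, so that the linear dependence on $d$ and the constant $1/\sqrt\pi$ are optimal as well; and
\item a dimension-free form of both bounds, together with an improved tail estimate for the sensitivity.
\end{enumerate}

\section{Background}
\label{sec:background}

The expected square root of the sensitivity is central to the isoperimetric inequalities of \citet{T93} and \citet{EG22}, and is also called the \emph{Talagrand boundary}. Those works bound it from below for arbitrary functions. Our concern is the upper bound for functions of low complexity.

\subsection{Connection to Gaussian Surface Area}

\citet{KOS08} showed that Gaussian surface area controls the complexity of learning a class of sets under the Gaussian distribution. \citet{K11} proved that a PTF of degree $d$ has Gaussian surface area at most $d/\sqrt{2\pi}$, and that this is sharp. Our theorem is the Boolean counterpart of his: asymptotically, the Boolean maximum is $\sqrt{2\ln n}$ times the Gaussian maximum. Lemma~\ref{lem:area} uses his idea of counting zeros along a random circle.

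\subsection{Connection to Literature on Boolean Surface Area}

\citet{KOS08} also proved that the largest BSA of a halfspace has order $\sqrt{\ln n}$. For higher degrees, the closest work is that of \citet{CSTVZ26}. They first obtained the bound $\exp(C_d\sqrt{\ln n})$. They then used the restriction lemma of \citet{KKL17} to prove the bound $32(\ln (en))^{2K_d+1}$, where $K_d$ depends on $d$. They also showed that the sensitivity is at least $m$ with probability $O((\ln m)^{K_d}/\sqrt m)$; see \citet{TV26} for related work on small moments. Chang et al.\ leave open both the optimal exponent of the logarithm and the sharp dependence on $d$. We answer both questions for fixed $d$ and large $n$. To our knowledge, the leading constant is new even for $d=1$.

\subsubsection{A brief note on average sensitivity}

The expectation of the sensitivity itself is the subject of a conjecture of \citet{GL94}. \citet{K14} bounded it by $\sqrt n$ times a power of $\ln n$, and a recent preprint \citep{O26} gives the bound $8d\sqrt n$. Through Jensen's inequality, this bounds the BSA only by $O(\sqrt d\,n^{1/4})$. We use neither result.

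\subsection{Related Work on Regularity}

Fixing influential variables until a polynomial becomes regular is an established technique \citep{DSTW14}. We rely on the strong form due to \citet{K17}, who applied it to noise sensitivity and pseudorandom generators. Recursions that alternate regularization with random restrictions appear in \citet{K14} and \citet{KKL17}. What we add is the decomposition into sheets and an estimate for each sheet that treats all ranges of sensitivity at once.

\section{Polynomial Threshold Functions}

Throughout, $x$ is uniform on $\{-1,1\}^n$, $X$ is a standard Gaussian vector in $\R^n$, and $\varphi$ is the standard normal density. We write $x^{\oplus i}$ for $x$ with coordinate $i$ flipped.

\subsection{Largest Surface Area: Problem Formulation}

\begin{definition}[Polynomial Threshold Function]
A \emph{degree-$d$ PTF} is a function $f=\sgn p$ on $\{-1,1\}^n$, where $p$ is a real polynomial of degree at most $d$ and $\sgn 0=1$.
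\end{definition}

\begin{definition}[Boolean Surface Area]
Let $\Sens(x)=\{i: f(x)\ne f(x^{\oplus i})\}$ and $s_f(x)=|\Sens(x)|$. The \emph{Boolean surface area} of $f$ is $\BSA(f)=\E\sqrt{s_f(x)}$.
\end{definition}

\begin{definition}[Extremal Quantities]
Let $B_d(n)$ be the largest BSA of a degree-$d$ PTF in $n$ variables. For real $m\ge1$, let
\[
\Phi_d(m)=\sup_f\ \E\sqrt{\min(s_f(x),m)},
\]
where $f$ ranges over degree-$d$ PTFs in \emph{any} number of variables.
\end{definition}

Clearly $1\le\Phi_d(m)\le\sqrt m$ and $B_d(\lfloor m\rfloor)\le\Phi_d(m)$. Our main result is the following.

\begin{theorem}
\label{thm:main}
For every fixed $d\ge1$,
\[
\lim_{n\to\infty}\frac{B_d(n)}{\sqrt{\ln n}}=\lim_{m\to\infty}\frac{\Phi_d(m)}{\sqrt{\ln m}}=\frac{d}{\sqrt\pi}.
\]
\end{theorem}

We bound $B_d$ from below in Section~\ref{sec:lower} and $\Phi_d$ from above in Section~\ref{sec:upper}. Markov's inequality gives an immediate consequence.

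\begin{corollary}
For fixed $d$, every degree-$d$ PTF satisfies $\P(s_f\ge m)\le(d/\sqrt\pi+o(1))\sqrt{(\ln m)/m}$ as $m\to\infty$, uniformly in the function and the number of variables.
\end{corollary}

\subsection{Analytic and Geometric Tools}

We use $|\cdot|$ for Euclidean length and $\|\cdot\|_k$ for the $L^k$ norm. The open ball of radius $u$ about $y$ is $\ball(y,u)$, and $A^u$ is the set of points at distance at most $u$ from $A$. A multilinear polynomial $q$ of degree at most $d$, possibly vector-valued, satisfies
\[
q(x)-q(x^{\oplus i})=2x_i\,\partial_iq(x),\qquad \sum_i\Inf_i(q)\le d\,\E|q-\E q|^2,
\]
where $\Inf_i(q)=\E|\partial_iq|^2$. The next fact is standard \citep{OD14}; the vector-valued case follows from the scalar case by Minkowski's inequality.

\begin{fact}[Hypercontractivity]
\label{fact:hyper}
Let $P$ be a polynomial of degree at most $d$ with values in a Euclidean space. Suppose that its inputs are independent and that each is a uniform sign or a standard Gaussian. For $k\ge2$ we have $\|P\|_k\le k^{d/2}\|P\|_2$, and hence $\P(|P|>e\,k^{d/2}\|P\|_2)\le e^{-k}$.
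\end{fact}

We need the invariance principle of \citet{MOO10} for correlated pairs. A pair of uniform sign vectors, or of jointly Gaussian standard vectors, is \emph{$\varrho$-correlated} if its coordinate pairs are independent and each has correlation $\varrho$.

\begin{lemma}[Invariance]
\label{lem:inv}
Let $Q=(Q_1,\dots,Q_r)$ be multilinear of degree at most $d$, with $\E Q_j^2\le1$ and $\Inf_i(Q_j)\le\delta^8$ for all $i,j$. Let $(x,x^*)$ and $(X,X^*)$ be $\varrho$-correlated. For every Borel set $A\subseteq\R^{2r}$,
\[
\P\big((Q(x),Q(x^*))\in A\big)\le\P\big((Q(X),Q(X^*))\in A^\delta\big)+O_{d,r}(\delta).
\]
The same holds with the Boolean and Gaussian pairs exchanged.
\end{lemma}

\begin{proof}
Mollifying the indicator of $A^{\delta/2}$ gives a function with values in $[0,1]$ that equals $1$ on $A$, vanishes outside $A^\delta$, and has third derivatives $O_r(\delta^{-3})$. In its expectation, replace $(x_i,x_i^*)$ by $(X_i,X_i^*)$ one index at a time. The first two moments agree. By Taylor's theorem and Fact~\ref{fact:hyper}, step $i$ therefore costs $O_{d,r}(\delta^{-3}\Inf_i(Q)^{3/2})$. These costs sum to $O_{d,r}(\delta)$.
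\end{proof}

The following bound is due to \citet{W93}; see \citet{BL23} for a treatment that includes singular sets.

\begin{fact}[Volume of Tubes]
\label{fact:tube}
Let $A\subseteq\R^r$ be a real algebraic set of dimension at most $r-j$, defined by polynomials of degree at most $2d$. For $0<u\le R$, we have $\vol(A^u\cap\ball(0,R))=O_{d,r}(u^jR^{r-j})$.
\end{fact}

Our last tool is the Diffuse Regularity Lemma of \citet{K17}, which is Theorem~34 of the arXiv version. We state it with its definitions written out.\footnote{Kane's form of (a) has the standard deviation of $h(q(X))$ on the right, which is stronger. His condition on $h$ bounds its degree when variable $j$ has weight $\deg q_j$. This implies $\deg h\le d$, since (b) and (c) force every $q_j$ to be nonconstant for small $\tau$.}

\begin{theorem}[Kane]
\label{thm:kane}
Fix $d\ge1$, $0<c<1/5$, and $M>0$. There is a constant $C$ for which the following holds for all sufficiently small $\tau>0$. Every polynomial of degree at most $d$ on $\{-1,1\}^n$ has a decision tree of depth at most $C\tau^{-1}(\ln\tau^{-1})^{C}$ such that, with probability at least $1-\tau$, its restriction $p$ to the leaf reached by a uniform input is of one of two types.
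\begin{enumerate}
\item[(i)] \emph{Almost constant:} $\Var(p)\le\tau^M\,\E p^2$.
\item[(ii)] \emph{Regular:} there are $r\le C$, a polynomial $h$ on $\R^r$, and multilinear polynomials $q=(q_1,\dots,q_r)$ such that $h$, $q$, and $h\circ q$ have degree at most $d$, and
\begin{enumerate}
\item[(a)] $\|p(x)-h(q(x))\|_2\le C\tau^M\|h(q(X))\|_2$;
\item[(b)] $\E q_j^2\le1$ and $\Inf_i(q_j)\le\tau$ for all $i,j$;
\item[(c)] $\P(|q_j(X)-y_j|\le\tau^{1/5}\text{ for all }j)\le\tau^{r/5-c}$ for every $y\in\R^r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Parallel Hyperplanes: The Lower Bound}
\label{sec:lower}

We start with the special class that turns out to be asymptotically extremal. The weights decay like $1/\sqrt i$, as in the example of \citet{KOS08}. A random shift of the thresholds lets us avoid a local limit theorem.

\begin{proposition}
\label{prop:lower}
For fixed $d$, we have $B_d(n)\ge(d/\sqrt\pi-o(1))\sqrt{\ln n}$.
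\end{proposition}

\begin{proof}
Let $z_i=(i\sum_{k\le n}1/k)^{-1/2}$ for $i\le n$, and let $Z=\sum_iz_ix_i$. Then $Z$ has variance $1$. Put $\Delta=(\ln n)^{-1/4}$, so that $z_1=o(\Delta)$. For $\Theta$ uniform in $[0,\Delta)$, define
\[
f_\Theta(x)=\sgn\prod_{j=0}^{d-1}\big(Z(x)-j\Delta-\Theta\big).
\]
Let $\gamma=1/\ln n$ and $k_0=\lceil(\ln n)^4\rceil$. Let $\mathcal E$ be the event that $2z_1\le Z\le d\Delta-2z_1$ and that, for all $k_0\le k\le n$, each sign occurs at least $(1-\gamma)k/2$ times among $x_1,\dots,x_k$. By Hoeffding's inequality, the second condition fails with probability $o(\Delta)$. The Berry--Esseen error for $Z$ is $O(z_1)$. Hence
\[
\P(\mathcal E)=(1+o(1))\,d\Delta/\sqrt{2\pi}.
\]

Fix $x\in\mathcal E$. As $\Theta$ varies, the $d$ thresholds sweep $[0,d\Delta)$ exactly once. For each $v$ with $0<|v|<2z_1$, there is thus one value of $\Theta$ that places a threshold at $Z(x)+v$. Different $v$ give different $\Theta$, because $4z_1<\Delta$. For this $\Theta$, flipping a coordinate with $x_i=-\sgn v$ and $2z_i>|v|$ crosses exactly one threshold, so the coordinate is sensitive. Integrating over both signs of $v$ gives
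\[
\E_\Theta\sqrt{s_{f_\Theta}(x)}\ \ge\ \frac2\Delta\sum_{k=k_0}^{n-1}2(z_k-z_{k+1})\sqrt{\frac{(1-\gamma)k}{2}}
=\frac{(\sqrt2-o(1))\sqrt{\ln n}}{\Delta},
\]
where we used $z_k-z_{k+1}=(1+o(1))/(2k^{3/2}\sqrt{\ln n})$. Multiplying by $\P(\mathcal E)$ shows that $\E_\Theta\BSA(f_\Theta)\ge(d/\sqrt\pi-o(1))\sqrt{\ln n}$.
\end{proof}

\section{General Polynomials: The Upper Bound}
\label{sec:upper}

We now fix $d$ and write $\Phi=\Phi_d$. The upper bound follows from a single recursive inequality. We sketch its proof first and then give the details.

\begin{theorem}
\label{thm:rec}
For every fixed $0<\varepsilon<1$, as $m\to\infty$,
\[
\Phi(m)\le\Phi(m^\varepsilon)+\Big(\frac d{\sqrt\pi}+o(1)\Big)\sqrt{\ln m}+o(1)\,\Phi(m).
\]
\end{theorem}

\noindent\emph{Proof Sketch.}
The first term accounts for points of sensitivity at most $m^\varepsilon$. At any other point, we may ignore the variables queried by Kane's tree. We may also count only the sensitive coordinates in a random set of density $\eta$, provided that we multiply the result by $\eta^{-1/2}$. A family of subcubes of total probability $o(\sqrt\eta)$ then contributes $o(1)\Phi(m)$.

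At a regular leaf, a sensitive edge must meet a thin set $\{|h|\le\theta\}$, so it passes close to two sheets of the surface $\{|h|=\theta\}$. A sheet at a distance of $u$ standard deviations contributes about $\sqrt{2\ln m}\,\varphi(u)$. The expected sum of $\varphi(u)$ over all sheets is at most about $2d\sqrt{\eta/(2\pi)}$. Halving the product of these two quantities and multiplying by $\eta^{-1/2}$ gives the second term.
\qed

\subsection{Parameters and Reduction to Regular Leaves}

Let $\lambda=m^{-\varepsilon/1200}$, and set
\[
\tau=\lambda^{400},\quad\delta=\lambda^{50},\quad\eta=\lambda^{20},\quad\rho=\lambda^{9},\quad\beta=\lambda^{4},\quad\omega=m^{-2}.
\]
We apply Theorem~\ref{thm:kane} with $c=1/800$ and $M=12d/\varepsilon$. Thus
\[
\tau=\delta^8=m^{-\varepsilon/3},\qquad\tau^{-c}=\lambda^{-1/2},\qquad\tau^M=m^{-4d},\qquad r=O(1).
\]
We always assume that $m$ is large. All estimates may depend on $d$ and $\varepsilon$, but they are uniform in the polynomial and in $n$. The notation $\Ot$ hides a fixed power of $\ln m$, so $\Ot(\lambda^a)=o(1)$ for every $a>0$. An event holds \emph{with overwhelming probability (w.o.p.)} if it fails with probability $O(m^{-10})$. By Fact~\ref{fact:hyper}, a polynomial $P$ of degree at most $d$ satisfies $|P|=\Ot(\|P\|_2)$ w.o.p.

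Write $\kappa(u)=\sqrt{\min(u,m)}$. This function is concave and nondecreasing with $\kappa(0)=0$, so it is subadditive. Let $J$ contain each free coordinate of a leaf independently with probability $\eta$, and put $s_J(x)=|\Sens(x)\cap J|$.

\begin{proposition}
\label{prop:leaf}
At every regular leaf,
\[
\E\,\kappa(s_J)\le\lambda^{10}\Big[\Big(\frac d{\sqrt\pi}+o(1)\Big)\sqrt{\ln m}+o(1)\,\Phi(m)\Big].
\]
\end{proposition}

We first deduce the two theorems from this proposition, whose proof occupies the rest of the section.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $f$ be a degree-$d$ PTF. Its tree has depth at most $\tau^{-2}$. Suppose that $s_f(x)>m^\varepsilon=\tau^{-3}$. Then all but a fraction $\tau$ of the sensitive coordinates are free at the leaf of $x$. Since $\eta\tau^{-3}\to\infty$, Chebyshev's inequality gives $s_J(x)\ge(1-o(1))\eta\,s_f(x)$ with probability $1-o(1)$ over $J$. Also, $\kappa(au)\ge\sqrt a\,\kappa(u)$ for $0\le a\le1$. It follows that
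\[
\E\,\kappa(s_f)\le\Phi(m^\varepsilon)+(1+o(1))\,\lambda^{-10}\,\E\,\kappa(s_J).
\]
We split the last expectation by the type of the leaf. A restriction of a degree-$d$ PTF is again one, so the leaves of neither type contribute at most $\tau\Phi(m)$. At an almost constant leaf with $p\not\equiv0$, a sensitive coordinate requires $|p(x)-\E p|+2|\nabla p(x)|\ge|\E p|$, where $p$ is taken in multilinear form. This has probability $O(m^{-4})$ by Chebyshev's inequality, so these leaves contribute $O(m^{-3})$. Proposition~\ref{prop:leaf} covers the remaining leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u(m)=\Phi(m)/\sqrt{\ln m}$ and fix $\varepsilon<1/4$. By Theorem~\ref{thm:rec}, there is $m_0>1$ such that
\[
u(m)\le(1+\varepsilon)\big(\sqrt\varepsilon\,u(m^\varepsilon)+d/\sqrt\pi+\varepsilon\big)\qquad\text{for }m\ge m_0.
\]
The function $u$ is bounded on $[m_0^\varepsilon,m_0]$, and $(1+\varepsilon)\sqrt\varepsilon<1$. Iterating the inequality shows that $\limsup u$ is finite. Taking the upper limit and then letting $\varepsilon\to0$ gives $\limsup u\le d/\sqrt\pi$. Proposition~\ref{prop:lower} and the inequality $B_d(\lfloor m\rfloor)\le\Phi(m)$ complete the proof.
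\end{proof}

\subsection{The Boundary as a Union of Sheets}

Fix a regular leaf, with $p$, $h$, and $q$ as in Theorem~\ref{thm:kane}. If $h\circ q\equiv0$, then $p\equiv0$ and there is nothing to prove. Otherwise, we scale so that $\|h(q(X))\|_2=1$. Fix $R=\Ot(1)$, with $R\ge1$, so large that every polynomial $P$ of degree at most $d$ with $\|P\|_2^2\le r$ satisfies $|P|<R$ w.o.p.

\begin{lemma}
\label{lem:near}
Let $A$ be as in Fact~\ref{fact:tube}. For $\delta\le u\le1/2$,
\[
\P(\dist(q(x),A)\le u)=\Ot(u^j\lambda^{-1/2})+O(\delta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}, it suffices to bound $\P(q(X)\in A^{2u}\cap\ball(0,R))$. Tile $\R^r$ by cubes of side $2\tau^{1/5}=o(\delta)$. The cubes that meet this set lie in $A^{3u}\cap\ball(0,2R)$. By (c), each has probability at most $\lambda^{-1/2}$ times its volume. Now apply Fact~\ref{fact:tube}.
\end{proof}

By Sard's theorem, we can choose $\theta\in[m^{-3d},2m^{-3d}]$ such that $\pm\theta$ are regular values of $h$ and $\P(|h(q(X))|=\theta)=0$. Define
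\[
V=\{y\in\R^r:|h(y)|\le\theta\},\qquad Y=\{y\in\R^r:h(y)^2=\theta^2\}.
\]
Then $Y$ is a closed smooth hypersurface, possibly empty, with unit normal $\nu=\nabla h/|\nabla h|$.

\begin{lemma}
\label{lem:thin}
The set $V$ contains no ball $\ball(y,\omega)$ with $|y|\le2R$.
\end{lemma}

\begin{proof}
Otherwise $v\mapsto h(y+\omega v)$ is bounded by $\theta$ on the unit ball, so its coefficients are $O(\theta)$. The coefficients of $h$ are then $O(\theta(R/\omega)^d)=o(1)$. By (b), Fact~\ref{fact:hyper}, and H\"older's inequality, this gives $\|h(q(X))\|_2=o(1)$, a contradiction.
\end{proof}

We next cut $Y$ into pieces on which the normal is almost constant. By Sard's theorem, there is a set $K=-K$ of $O(1/\beta)$ numbers that are regular values of every coordinate $\nu_j:Y\to\R$, and that meets every subinterval of $[-1,1]$ of length $\beta/(4r)$. Define the \emph{wall}
\[
W=\{y\in Y:\nu_j(y)\in K\text{ for some }j\}.
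\]
It is a union of $O(1/\beta)$ algebraic sets $\{h^2=\theta^2,\ (\partial_jh)^2=k^2|\nabla h|^2\}$ with $k\in K$. Each of them is empty or has dimension $r-2$. On a connected subset of $Y\setminus W$, any two normals differ by at most $\beta/4$. Put $L=10r\rho$.

\begin{lemma}[Sheets]
\label{lem:sheets}
Let $|\mu|\le R$ and $\dist(\mu,W)>10L$. There is a family of at most $2dr$ pairwise disjoint subsets of $Y$, called the \emph{sheets at $\mu$}, each of which meets $\ball(\mu,2\rho)$. Every sheet $S$ has a unit vector $\nu_S$ and a function $g_S:\R^r\to\R$ such that
\begin{enumerate}
\item[(a)] $S=\{y\in\ball(\mu,L):g_S(y)=0\}$;
\item[(b)] $|g_S(y)-g_S(y')-\langle y-y',\nu_S\rangle|\le\beta|y-y'|$ for all $y,y'\in\R^r$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] every $y\in V\cap\ball(\mu,\rho)$ satisfies $|g_S(y)|\le7\omega$ for at least two sheets $S$.
\end{enumerate}
\end{lemma}

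\begin{proof}
\emph{Construction.} Let $b\in Y\cap\ball(\mu,L)$. The component of $Y\cap\ball(\mu,10L)$ that contains $b$ avoids $W$. It is therefore locally a graph over $\nu(b)^\perp$, with slope at most $\beta$. Continue this graph from $b$ along rays of length less than $4L$. The lifted rays stay within distance $5L$ of $b$, and $Y$ is closed, so the continuation is never obstructed. We obtain a smooth graph
\[
\Gamma_b=\{b+v+\psi_b(v)\nu(b):\ v\perp\nu(b),\ |v|<4L\}\subseteq Y,\qquad\psi_b(0)=0,\quad|\nabla\psi_b|\le\beta.
\]
It is open in $Y$, and it is closed in the open cylinder over its domain.

The sets $\Gamma_b\cap\ball(\mu,L)$ partition $Y\cap\ball(\mu,L)$. To see this, let $b'$ and $b''$ lie in $\Gamma_b\cap\ball(\mu,L)$. They are joined by a path in $\Gamma_b$ of length less than $3L$. The path stays in the cylinder of $b'$, so it cannot leave $\Gamma_{b'}$. Thus $\Gamma_b\cap\ball(\mu,L)\subseteq\Gamma_{b'}$. In particular $b\in\Gamma_{b'}$, and the same argument gives the reverse inclusion.

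The sheets are the parts that meet $\ball(\mu,2\rho)$. For each sheet $S$, pick $b\in S$, set $\nu_S=\nu(b)$, and extend $\psi_b$ to a $\beta$-Lipschitz function on $\nu_S^\perp$. With $\Pi$ the projection onto $\nu_S^\perp$, the function $g_S(y)=\langle y-b,\nu_S\rangle-\psi_b(\Pi(y-b))$ satisfies (a) and (b).

\emph{Number of sheets.} We have $|g_S(\mu)|<3\rho$, and some coordinate of $\nu_S$ has absolute value at least $1/\sqrt r$. Along the corresponding coordinate line through $\mu$, the function $g_S$ is monotone with slope at least $1/(2\sqrt r)$ in absolute value. It has exactly one zero there, within distance $6\sqrt r\rho<L$ of $\mu$. Since $S$ is open in $Y$, the line is not contained in $Y$, so it meets $Y$ in at most $2d$ points. The sheets are disjoint and there are $r$ coordinate lines through $\mu$. Hence there are at most $2dr$ sheets.

\emph{Proof of (c).} By Lemma~\ref{lem:thin}, there is a point $b\in Y$ within distance $\omega$ of $y$. Let $S$ be its sheet, and consider the two convex sets
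\[
C_\pm=\{b+v:\ |v|\le5\omega,\ \pm\langle v,\nu_S\rangle>|v|/2\}.
\]
Both avoid $S$, by (b). The vector $\nu_S$ is not tangent to $Y$ at $b$, so the derivative of $h^2$ in that direction is nonzero. Hence one of the two sets meets $V$. That set contains $\ball(b\pm4\omega\nu_S,\omega)$, so by Lemma~\ref{lem:thin} it also meets the complement of $V$. It therefore contains a point of $Y$, which lies on a second sheet. Both sheets come within distance $6\omega$ of $y$, and (b) gives the claim.
\end{proof}

\subsection{Random Restrictions}

A \emph{restriction} consists of the set $J$ and the values of $x$ outside $J$. We write $\P'$ and $\E'$ for probability and expectation given the restriction. On the resulting subcube,
\[
q(x)=\mu+\sum_{i\in J}a_ix_i+q^{\ge2}(x),
\]
where $\mu,a_i\in\R^r$ and $q^{\ge2}$ collects the terms of degree at least two in the variables of $J$.

\begin{lemma}
\label{lem:good}
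With probability $1-O(\lambda^{12})$, the restriction is \emph{good}, meaning that
\begin{equation}
\label{eq:good}
|\mu|\le R,\qquad\max_{i\in J}|a_i|\le\delta,\qquad\sum_{i\in J}|a_i|^2=\Ot(\lambda^{20}),\qquad\E'|q^{\ge2}|^2=\Ot(\lambda^{28}),
\end{equation}
and $\dist(\mu,W)>10L$. The probability that it is good and has at least one sheet at $\mu$ is $\Ot(\lambda^{17/2})$.
\end{lemma}

\begin{proof}
For fixed $J$, consider $\mu$, the list $(a_i)_{i\in J}$, and the list of coefficients of $q^{\ge2}$. Each is a vector-valued polynomial of degree at most $d$ in the variables outside $J$. Their squared $L^2$ norms are at most
\[
r,\qquad\sum_{i\in J}\Inf_i(q),\qquad\sum_{T:\,|T\cap J|\ge2}|\widehat q(T)|^2,
\]
respectively, where $\widehat q(T)$ is the coefficient of $\prod_{i\in T}x_i$. Over the choice of $J$, the second quantity has mean at most $dr\eta$ and variance $O(\eta\tau)$. It thus exceeds $2dr\eta$ with probability $O(\tau/\eta)$. The third has mean $O(\eta^2)$, so it exceeds $\lambda^{28}$ with probability $O(\lambda^{12})$. Fact~\ref{fact:hyper} now gives the first, third, and fourth bounds in \eqref{eq:good}. It also gives
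\[
\E\sum_{i\in J}|a_i|^4=O\Big(\sum_i\Inf_i(q)^2\Big)=O(\tau),
\]
so the second bound fails with probability $O(\tau/\delta^4)$.

Given \eqref{eq:good}, we have $\P'(|q(x)-\mu|\le\rho)\ge1/2$. By Lemma~\ref{lem:near}, the probability that \eqref{eq:good} holds and $\dist(\mu,W)\le10L$ is therefore at most
\[
2\,\P(\dist(q(x),W)\le11L)=\Ot(\beta^{-1}\rho^2\lambda^{-1/2})=\Ot(\lambda^{27/2}).
\]
In the same way, the probability of a good restriction with a sheet is at most $2\,\P(\dist(q(x),Y)\le3\rho)=\Ot(\lambda^{17/2})$.
\end{proof}

Fix a good restriction and a sheet $S$ at $\mu$. Suppressing the dependence on $S$, define
\[
G(x)=g_S(q(x)),\quad t=g_S(\mu),\quad z_i=\langle a_i,\nu_S\rangle,\quad Z=\sum_{i\in J}z_ix_i,\quad\sigma^2=\sum_{i\in J}z_i^2.
\]
Then $|z_i|\le\delta$ and $\sigma=\Ot(\lambda^{10})$. We regard $t+Z$ as a linear approximation of $G$, and measure its error along edges by the vector $\xi=(\xi_i)_{i\in J}$, where
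\[
\xi_i(x)=|\partial_iq(x)-a_i|+\beta|\partial_iq(x)|.
\]
Indeed, for every $x$, every $i\in J$, and every $u\in[0,1]$, Lemma~\ref{lem:sheets}(b) gives
\begin{equation}
\label{eq:edge}
\big|g_S\big((1-u)q(x)+u\,q(x^{\oplus i})\big)-G(x)+2ux_iz_i\big|\le2\xi_i(x).
\end{equation}

We split $J$ into \emph{light} coordinates $U$ and \emph{heavy} coordinates $H=J\setminus U$. Let $Z_U$, $Z_H$, and $\sigma_U^2$ denote the corresponding partial sums. If $\sigma^2\le2\lambda^{22}$, we set $U=J$. Otherwise we call $S$ \emph{transversal}, and we add coordinates to $U$ in increasing order of $|z_i|$ until $\sigma_U^2\ge\lambda^{22}$. In both cases $\sigma_U^2\le2\lambda^{22}$.

By \eqref{eq:good}, Lemma~\ref{lem:sheets}(b), and Fact~\ref{fact:hyper}, the following bounds hold w.o.p.\ under $\P'$, for all sheets at once:
\begin{equation}
\label{eq:typical}
\begin{gathered}
|q(x)-\mu|+\max_{i\in J}|\partial_iq(x)|=\Ot(\lambda^{10}),\qquad|Z_U|=\Ot(\lambda^{11}),\\
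|\xi(x)|+|G-t-Z|=\Ot(\lambda^{14}).
\end{gathered}
\end{equation}
We call such a point $x$ \emph{typical}. We also have $\E'|\xi|^2\le1$.

For a transversal sheet, $Z/\sigma$ and $Z_U/\sigma_U$ have influences at most $\delta^2\lambda^{-22}\le(\lambda^9)^8$. Their Gaussian versions are standard normal. Lemma~\ref{lem:inv} therefore gives the following \emph{normal approximation}. For the pair $(Z,Z_U)$, or for the values of $Z$ at a correlated pair of points, the probability of any product of two intervals is within $O(\lambda^9)$ of its Gaussian value. In particular, since $\sigma\ge\lambda^{11}$,
\begin{equation}
\label{eq:smallball}
\P'\big(|t+Z|\le\Ot(\lambda^{14})\big)=\Ot(\lambda^3).
\end{equation}

Finally, define the set of coordinates whose edges may come close to $S$:
\[
N_S(x)=\{i\in J:\ |G(x)-2ux_iz_i|\le2\xi_i(x)+7\omega\text{ for some }u\in[0,1]\}.
\]

\begin{lemma}
\label{lem:cover}
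Outside an event of probability $O(m^{-10})$, if the restriction is good, then $x$ is typical and
\[
\kappa(s_J(x))\le\frac12\sum_S\Big[\kappa\big(|\Sens(x)\cap N_S(x)\cap U|\big)+\kappa\big(|N_S(x)\cap H|\big)\Big].
\]
\end{lemma}

\begin{proof}
Let $w$ be the multilinear form of $p-h\circ q$ on the cube. Both $\|w\|_2$ and $\|\nabla w\|_2$ are $O(m^{-4d})$, so w.o.p.\ $|w(x)|+2|\nabla w(x)|\le\theta$. Assume this, and assume that $x$ is typical.

Let $i\in\Sens(x)\cap J$. We have $|w|\le\theta$ at both $x$ and $x^{\oplus i}$. Hence $h\ge-\theta$ at one end of the segment from $q(x)$ to $q(x^{\oplus i})$, and $h\le\theta$ at the other. The segment therefore meets $V$, and by \eqref{eq:typical} it lies in $\ball(\mu,\rho)$. By Lemma~\ref{lem:sheets}(c) and \eqref{eq:edge}, we have $i\in N_S(x)$ for at least two sheets.

The numbers $n_S=|\Sens(x)\cap N_S(x)|$ thus satisfy $n_S\le s_J$ and $\sum_Sn_S\ge2s_J$. If $s_J>0$, concavity gives $\kappa(n_S)\ge(n_S/s_J)\kappa(s_J)$, so $\sum_S\kappa(n_S)\ge2\kappa(s_J)$. Subadditivity finishes the proof.
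\end{proof}

\subsection{Light Coordinates}

The light coordinates can matter only when the other coordinates have already brought $q(x)$ unusually close to $Y$. This is rare enough that the trivial bound $\Phi(m)$ suffices.

\begin{lemma}
\label{lem:light}
We have
\[
\E\Big[\one_{\text{\rm good, typical}}\sum_S\kappa\big(|\Sens(x)\cap N_S(x)\cap U|\big)\Big]=\Ot(\lambda^{21/2})\,\Phi(m).
\]
\end{lemma}

\begin{proof}
Fix a good restriction and a sheet $S$. If $x$ is typical and $N_S(x)$ is nonempty, then $|G(x)|=\Ot(\lambda^{14})$. By \eqref{eq:typical}, the event
\[
\mathcal E_S=\{|t+Z_H|\le u_0\}
\]
then holds, for a suitable $u_0=\Ot(\lambda^{11})$. This event depends only on the heavy coordinates. Once they are fixed, $\sgn p$ is a degree-$d$ PTF of the light coordinates. The sheet therefore contributes at most $\P'(\mathcal E_S)\,\Phi(m)$.

Conversely, if $x$ is typical and $\mathcal E_S$ holds, then $|G(x)|=\Ot(\lambda^{11})$. Moving from $q(x)$ in one of the directions $\pm\nu_S$, we reach a zero of $g_S$ within distance $2|G(x)|$. That zero lies in $\ball(\mu,L)$, so it lies on $Y$. By Lemma~\ref{lem:near},
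\[
\E\Big[\one_{\rm good}\sum_S\P'(\mathcal E_S)\Big]\le2dr\,\P\big(\dist(q(x),Y)\le\Ot(\lambda^{11})\big)+O(m^{-10})=\Ot(\lambda^{21/2}).\qedhere
\]
\end{proof}

\subsection{Heavy Coordinates}

Heavy coordinates exist only for transversal sheets. Fix a good restriction and such a sheet, and put
\[
\zeta=\max\Big(\frac1m,\ \max_{i\in U}|z_i|\Big)\le\delta.
\]
We need the distribution of $G$ down to the scale $\zeta$, which is far below the error in $G\approx t+Z$. Summation by parts in the light coordinates provides it.

\begin{lemma}
\label{lem:local}
We have
\begin{equation}
\label{eq:ratio}
\E'\frac{|\xi|}{|G|+\zeta}=\Ot(\lambda^3).
\end{equation}
Moreover, let $\Psi:\R\to[0,\infty)$ be even, nonincreasing on $[0,\infty)$, and zero outside $[-3\delta,3\delta]$. With $I=\int\Psi+4\zeta\Psi(0)$,
\begin{equation}
\label{eq:local}
\E'\Psi(G)\le I\Big(\frac{\varphi(t/\sigma)}{\sigma}+\Ot(\lambda^{-8})\Big).
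\end{equation}
\end{lemma}

\begin{proof}
\emph{Summation by parts.} For now, replace the condition on the support of $\Psi$ by integrability. Let $\Psi^+(v)=\Psi(\max(|v|-2\zeta,0))$ and $F(v)=\int_{-\infty}^v\Psi^+$. Then $F$ increases from $0$ to $I$. For all real $v$ and $b$,
\begin{equation}
\label{eq:maximal}
|F(v+b)-F(v)|\le\frac{2I|b|}{|v|+\zeta}.
\end{equation}
This is trivial if $|b|\ge(|v|+\zeta)/2$. Otherwise, every $v'$ between $v$ and $v+b$ satisfies $\max(|v'|,2\zeta)\ge(|v|+\zeta)/4$, and monotonicity gives $\Psi^+(v')\le I/(2\max(|v'|,2\zeta))$.

Let $i\in U$. Since $\Psi^+(v)\ge\Psi(G)$ whenever $|v-G|\le2\zeta$,
\[
x_iz_i\big(F(G)-F(G-2x_iz_i)\big)\ge2z_i^2\,\Psi(G).
\]
By \eqref{eq:edge}, the value $G(x^{\oplus i})$ is within $2\xi_i$ of $v=G-2x_iz_i$. Also $|G|+\zeta\le3(|v|+\zeta)$. So \eqref{eq:maximal} gives, at every point $x$,
\[
x_iz_i\big(F(G(x))-F(G(x^{\oplus i}))\big)\ge2z_i^2\,\Psi(G)-\frac{12I|z_i|\xi_i}{|G|+\zeta}.
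\]
The left side has expectation $2\,\E'[x_iz_iF(G)]$. Summing over $i\in U$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\label{eq:flux}
\sigma_U^2\,\E'\Psi(G)\le\E'[Z_UF(G)]+6I\sigma_U\,\E'\frac{|\xi|}{|G|+\zeta}.
\end{equation}

\emph{Proof of \eqref{eq:ratio}.} Let $D=\E'[1/(|G|+\zeta)]$. We use \eqref{eq:typical} at typical points, and the Cauchy--Schwarz inequality with $\zeta\ge1/m$ at the others. This gives
\begin{equation}
\label{eq:D}
\E'\frac{|\xi|}{|G|+\zeta}\le\Ot(\lambda^{14})D+O(m^{-4}).
\end{equation}
Apply \eqref{eq:flux} to $\Psi(v)=\one_{|v|\le1}/(|v|+\zeta)$. Here $I=O(\ln m)$, $\E'\Psi(G)\ge D-1$, and $\E'[Z_UF(G)]\le I\sigma_U$. Since $\sigma_U\ge\lambda^{11}$, we get $D\le\Ot(\lambda^{-11})+\Ot(\lambda^3)D$. Hence $D=\Ot(\lambda^{-11})$, and \eqref{eq:D} yields \eqref{eq:ratio}.

\emph{Proof of \eqref{eq:local}.} Now let $\Psi$ vanish outside $[-3\delta,3\delta]$. At a typical point, $F(G)=I\,\one_{t+Z>0}$ unless $|t+Z|=\Ot(\lambda^{14})$. By \eqref{eq:smallball} and the bound on $Z_U$ in \eqref{eq:typical},
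\[
\E'[Z_UF(G)]=I\big(\E'[Z_U\one_{t+Z>0}]+\Ot(\lambda^{14})\big).
\]
Next, write
\[
\E'[Z_U\one_{t+Z>0}]=\sigma_U\int_0^\infty\big[\P'(t+Z>0,\,Z_U>v\sigma_U)-\P'(t+Z>0,\,Z_U<-v\sigma_U)\big]\,dv.
\]
For $v\le\ln m$ we use the normal approximation. For larger $v$, both probabilities are at most $e^{-v^2/2}$, and so are their Gaussian versions. The expectation is thus within $\Ot(\lambda^{20})$ of its Gaussian value. That value is $\sigma_U^2\varphi(t/\sigma)/\sigma$, because $Z_U$ and $Z$ have covariance $\sigma_U^2$. Substitute this and \eqref{eq:ratio} into \eqref{eq:flux}, and divide by $\sigma_U^2\ge\lambda^{22}$.
\end{proof}

The next lemma is where the ranges of sensitivity compete: one application of the Cauchy--Schwarz inequality covers all of them.

\begin{lemma}
\label{lem:heavy}
For a good restriction and a transversal sheet $S$,
\[
\E'\,\kappa\big(|N_S(x)\cap H|\big)\le(\sqrt2+o(1))\,\varphi(t/\sigma)\sqrt{\ln m}+\Ot(\lambda^2).
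\]
\end{lemma}

\begin{proof}
Number the heavy coordinates so that $|z_1|\ge|z_2|\ge\cdots$. Put $\gamma=1/\ln m$ and $k_0=\lceil(\ln m)^4\rceil$, and let
\[
\ell(v)=|\{i\in H:2|z_i|\ge(1-\gamma)|v|\}|.
\]
By Hoeffding's inequality and a union bound over $k\ge k_0$, the following holds w.o.p. For every $k\le|H|$, each sign occurs at most $k_0+(1+\gamma)k/2$ times among $x_1z_1,\dots,x_kz_k$. We assume this, at a cost of $O(m^{-9})$.

Suppose that $|G|>\zeta$, so that $7\omega\le\gamma|G|/2$. At most $16|\xi|^2/(\gamma G)^2$ coordinates have $\xi_i>\gamma|G|/4$. Any other $i\in N_S(x)\cap H$ satisfies $|G-2ux_iz_i|\le\gamma|G|$ for some $u\in[0,1]$. Then $x_iz_i$ has the sign of $G$, and $i\le\ell(G)$. There are at most $k_0+(1+\gamma)\ell(G)/2$ such coordinates, and there are none if $|G|>3\delta$. If instead $|G|\le\zeta$, we use the trivial bound $|H|$. In all cases,
\begin{equation}
\label{eq:pointwise}
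\kappa\big(|N_S(x)\cap H|\big)\le\Psi(G)+\frac{8|\xi|}{\gamma(|G|+\zeta)},
\end{equation}
where
\[
\Psi(v)=\kappa(|H|)\,\one_{|v|\le\zeta}+\sqrt{k_0}\,\one_{|v|\le3\delta}+\kappa\Big(\frac{1+\gamma}2\,\ell(v)\Big).
\]
By \eqref{eq:ratio}, the last term of \eqref{eq:pointwise} has expectation $\Ot(\lambda^3)$.

The function $\Psi$ satisfies the hypotheses of Lemma~\ref{lem:local}, so it remains to estimate $I$. We have $\zeta\kappa(|H|)\le\sigma$. Indeed, either $\zeta\le|z_i|$ for every heavy $i$, or $\zeta=1/m$ and $\zeta\sqrt m\le\lambda^{11}$. Also $\delta\sqrt{k_0}=o(\sigma)$. Thus $4\zeta\Psi(0)$ and the integrals of the first two terms of $\Psi$ are all $O(\sigma)$.

The set $\{v:\ell(v)\ge k\}$ has length $4|z_k|/(1-\gamma)$. The integral of the third term is therefore at most
\begin{align*}
\sqrt{\frac{1+\gamma}2}\sum_{k\le\min(|H|,\lceil2m\rceil)}\big(\sqrt k-\sqrt{k-1}\big)\frac{4|z_k|}{1-\gamma}
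&\le(2\sqrt2+o(1))\,\sigma\Big(\sum_{k\le\lceil2m\rceil}\big(\sqrt k-\sqrt{k-1}\big)^2\Big)^{1/2}\\
&=(\sqrt2+o(1))\,\sigma\sqrt{\ln m}.
\end{align*}
Hence $I\le(\sqrt2+o(1))\sigma\sqrt{\ln m}$. Now apply \eqref{eq:local} and recall that $\sigma=\Ot(\lambda^{10})$.
\end{proof}

\subsection{The Total Area of the Sheets}

It remains to add up the factors $\varphi(t/\sigma)$. We interpret each one as a crossing probability and then count crossings in Gaussian space. This is the step that produces the factor $d$.

\begin{lemma}
\label{lem:area}
We have
\[
\E\Big[\one_{\rm good}\sum_{S\text{ \rm transversal}}\varphi(t/\sigma)\Big]\le\Big(d\sqrt{\frac2\pi}+o(1)\Big)\lambda^{10}.
\]
\end{lemma}

\begin{proof}
Obtain $x^*$ from $x$ by flipping each coordinate of $J$ independently with probability $(1-\cos\lambda)/2$. Given the restriction, the two points are $(\cos\lambda)$-correlated on $J$. Without conditioning, they are $(\cos\alpha)$-correlated, where
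\[
\cos\alpha=1-\eta(1-\cos\lambda),\qquad\alpha=(1+o(1))\lambda^{11}.
\]
Say that a sheet \emph{separates} if $G(x)G(x^*)<0$ and both $q(x)$ and $q(x^*)$ lie in $\ball(\mu,\rho)$. Let $\mathcal N\le2dr$ be the number of separating sheets, with $\mathcal N=0$ if the restriction is not good.

\emph{Separation by one sheet.} Let $S$ be transversal. Two standard Gaussians of correlation $\cos\lambda$ lie on opposite sides of a level $u$ with probability
\[
\frac1\pi\int_0^\lambda\exp\Big(-\frac{u^2}{1+\cos v}\Big)\,dv=\lambda\sqrt{\frac2\pi}\,\varphi(u)+O(\lambda^3),
\]
uniformly in $u$.\footnote{The derivative of a bivariate normal quadrant probability with respect to the correlation is the density at the corner. Integrating this identity gives the left side.} The normal approximation transfers this estimate to the signs of $t+Z(x)$ and $t+Z(x^*)$. By \eqref{eq:typical} and \eqref{eq:smallball}, applied to both points, we obtain
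\begin{equation}
\label{eq:sep}
\varphi(t/\sigma)\le\sqrt{\frac\pi2}\ \lambda^{-1}\,\P'(S\text{ separates})+\Ot(\lambda^2).
\end{equation}

\emph{Crossings in Gaussian space.} Let $X'$ be an independent copy of $X$, and put $X_v=X\cos v+X'\sin v$. Then $(X,X_\alpha)$ is $(\cos\alpha)$-correlated. The function $v\mapsto h(q(X_v))$ is a trigonometric polynomial of degree at most $d$. By the choice of $\theta$, it is almost surely not identically $\theta$ or $-\theta$. So $q(X_v)\in Y$ for at most $4d$ values of $v$ modulo $2\pi$. Let $\mathcal N^*$ count these values in $[0,\alpha]$. The law of the process is invariant under shifts of $v$, so
\[
\E\,\mathcal N^*\le4d\cdot\frac{\alpha}{2\pi}.
\]
For each $v$, the derivative $\frac{d}{dv}q(X_v)$ is a polynomial of degree at most $d$ in $(X,X')$ with $L^2$ norm $O(1)$. By Fact~\ref{fact:hyper} and Minkowski's inequality, the length of the arc $\{q(X_v):0\le v\le\alpha\}$ has $L^k$ norm $O(\alpha k^{d/2})$. The length is thus $\Ot(\lambda^{11})<\rho/2$ w.o.p.

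\emph{Comparison.} For $k\ge1$, let $A_k$ be the finite set of possible values $(y,y^*)$ of $(q(x),q(x^*))$ with the following two properties. Both points are at distance more than $2\delta$ from $Y$, and every path from $y$ to $y^*$ inside $\ball(y,\rho)$ contains at least $k$ points of $Y$.

If $\mathcal N\ge k$, then $(q(x),q(x^*))$ has the second property. Indeed, such a path stays in $\ball(\mu,L)$, so by Lemma~\ref{lem:sheets}(a) it meets each of $k$ disjoint sheets. By Lemma~\ref{lem:near}, the first property fails with probability $\Ot(\delta\lambda^{-1/2})$.

Now suppose that $(q(X),q(X_\alpha))$ is within distance $\delta$ of some $(y,y^*)\in A_k$, and that the arc has length less than $\rho/2$. Joining its ends to $y$ and $y^*$ by segments gives a path inside $\ball(y,\rho)$. The segments avoid $Y$, so $\mathcal N^*\ge k$. Lemma~\ref{lem:inv} therefore gives
\[
\P(\mathcal N\ge k)\le\P(\mathcal N^*\ge k)+\Ot(\delta\lambda^{-1/2}).
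\]
Summing over $k\le2dr$ yields $\E\,\mathcal N\le(2d/\pi+o(1))\lambda^{11}$.

Finally, sum \eqref{eq:sep} over the transversal sheets and average over the restriction. By Lemma~\ref{lem:good}, the error terms add up to $\Ot(\lambda^2\cdot\lambda^{17/2})=o(\lambda^{10})$. The main terms add up to at most $\sqrt{\pi/2}\,\lambda^{-1}\E\,\mathcal N$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leaf}]
By Lemma~\ref{lem:good}, the restrictions that are not good contribute $O(\lambda^{12})\Phi(m)$ to $\E\,\kappa(s_J)$. The exceptional event of Lemma~\ref{lem:cover} contributes $O(m^{-9})$. Everywhere else we use the inequality of that lemma. By Lemma~\ref{lem:light}, its light terms contribute $\Ot(\lambda^{21/2})\Phi(m)$. By Lemmas~\ref{lem:good}, \ref{lem:heavy}, and~\ref{lem:area}, its heavy terms contribute at most
\[
\frac12\,(\sqrt2+o(1))\sqrt{\ln m}\,\Big(d\sqrt{\frac2\pi}+o(1)\Big)\lambda^{10}+\Ot(\lambda^{21/2})
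=\Big(\frac d{\sqrt\pi}+o(1)\Big)\lambda^{10}\sqrt{\ln m}.
\]
Adding the four contributions proves the proposition.
\end{proof}

\section{Conclusion}

We determined the largest Boolean surface area of a PTF of fixed degree, up to a factor $1+o(1)$. Raising the degree does not change the order $\sqrt{\ln n}$ known for halfspaces. It multiplies the leading term by $d$, just as it does in Gaussian space, and parallel hyperplanes are asymptotically optimal. We close with two directions for future work.

First, our theorem concerns fixed $d$. The size of the decomposition in Theorem~\ref{thm:kane} has a bound of Ackermann type, so our proof gives no useful rate of convergence. It remains open whether $B_d(n)\le Cd\sqrt{\ln n}$ holds with an absolute constant $C$ for all $d$ and all $n\ge2$.

Second, we did not characterize the functions that come close to the maximum. The proof suggests two necessary features. The zero count in Lemma~\ref{lem:area} should be nearly tight, and the weights normal to most sheets should decay like $1/\sqrt k$, as the Cauchy--Schwarz step in Lemma~\ref{lem:heavy} requires. It would be interesting to turn these observations into a stability theorem.

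\end{document}
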